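# A Short Proof of the Linearity Theorem for the Rate-Privacy Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate-privacy function $g_\varepsilon(X;Y)$ is the largest amount of information about $Y$ that can be released while leaking at most $\varepsilon$ about a correlated private variable $X$. Asoodeh, Diaz, Alajaji and Linder gave a necessary condition for this function to equal its linear lower bound, and characterized equality when the channel from $Y$ to $X$ is binary-input symmetric-output (BISO). A short, self-contained proof of these results is given. It rests on one identity and the mean value theorem, and it extends the characterization to every binary-input channel. Their limit theorem for quantized Gaussian filters is also given a short proof, assuming only that $Y$ has finite variance.

**Index Terms.** Data privacy, rate-privacy function, privacy funnel, binary-input channels, mutual information.

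## I. Introduction

A user who shares a measurement $Y$ with a service also discloses something about any private attribute $X$ correlated with it. She can limit the disclosure by sending a randomized version $Z$ of $Y$. The most obvious method is to send $Y$ with some probability and to send nothing otherwise. When is this method optimal?

Makhdoumi et al. [2] formulated the underlying tradeoff as the privacy funnel. Asoodeh et al. [1] studied its dual, the rate-privacy function, for which random erasure gives a linear lower bound. We take as their main result the description of when this bound is tight, together with the resulting closed form [1, Theorems 3 and 4, Corollary 6]. Their proof has three ingredients: a first-order expansion of a particular filter, a convexity theorem of Chayat and Shamai [3] for uniform inputs, and a delicate two-variable logarithmic inequality that excludes nonuniform inputs [1, Appendix B].

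The uniform BISO case also follows from extremal results of Sutskover et al. [4] and Geng et al. [5], which rely on the convexity in Mrs. Gerber's lemma [6]. Hsu et al. [7] computed the privacy funnel of the binary symmetric channel. They used the method of Witsenhausen and Wyner [8], who study output entropy minus a multiple of input entropy as a function of the input distribution. We work with the same function, up to sign and an affine term.

### A. Approach and Main Contributions

- We replace the second and third ingredients by a single lemma. For binary $Y$, the second derivative of the function just mentioned is, up to sign and a positive factor, visibly concave. This one fact settles both uniform and nonuniform inputs. Neither Mrs. Gerber's lemma nor a decomposition into binary symmetric channels is needed.
- The lemma does not use symmetry. The necessary condition of [1] is therefore sufficient for every binary $Y$, and the slope of $g_\varepsilon$ at zero has an explicit formula. We have not found these two statements in the literature.
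- We also give short proofs of the quantization theorem and the dependence dilution bound [1, Theorems 5 and 1].

Two of our tools are known, and we prove them for completeness. Lemma 1 is a form of the variational formula for the initial slope of the privacy funnel; see Calmon et al. [9] and Asoodeh and Calmon [10]. The second derivative in Lemma 2 involves the Le Cam divergence, which Polyanskiy and Wu [11] use for contraction coefficients of binary-input channels and Nishiyama and Sason [12] relate to relative entropy. Our contribution is the use of its concavity in the prior to decide linearity.

### B. Organization

Section II gives the definitions and reduces linearity to the nonnegativity of one function. Section III proves the main result. Section IV treats continuous random variables, and the Appendix treats dependence dilution. Logarithms are natural throughout.

## II. The Rate-Privacy Function: Definition and Properties

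Let $X$ and $Y$ be dependent random variables on finite alphabets, with strictly positive marginals. A *filter* is a channel from $Y$ to a finite-valued $Z$, so that $X-Y-Z$ is a Markov chain. Define
$$g_\varepsilon=g_\varepsilon(X;Y):=\sup\{I(Y;Z): I(X;Z)\le\varepsilon\},\qquad \kappa:=\frac{I(X;Y)}{H(Y)},$$
and let $g_0'$ be the right derivative of $g_\varepsilon$ at zero.

Erasing the output of a filter independently with probability $1-t$ multiplies both mutual informations by $t$. Hence every filter with $I(X;Z)>0$ gives
$$g_\varepsilon\ge\varepsilon\,\frac{I(Y;Z)}{I(X;Z)},\qquad 0\le\varepsilon\le I(X;Z).\tag{1}$$
The choice $Z=Y$ yields the lower bound $g_\varepsilon\ge\varepsilon/\kappa$ on $[0,I(X;Y)]$. Since no filter leaks more than $I(X;Y)$, this bound is tight on the whole interval if and only if
$$I(X;Z)\ge\kappa I(Y;Z)\quad\text{for every filter.}\tag{2}$$

For a distribution $Q$ on the alphabet of $Y$ and for $\lambda>0$, put
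$$F_\lambda(Q):=D\Big(\sum_yQ(y)P_{X|Y=y}\,\Big\|\,P_X\Big)-\lambda D(Q\|P_Y).$$

**Lemma 1.** *The inequality $I(X;Z)\ge\lambda I(Y;Z)$ holds for every filter if and only if $F_\lambda(Q)\ge0$ for every $Q$.*

*Proof.* By the Markov property,
$$I(X;Z)-\lambda I(Y;Z)=\sum_zP_Z(z)F_\lambda(P_{Y|Z=z}),$$
which proves sufficiency.

Conversely, fix $Q$. For small $t>0$, the filter $P_{Z|Y}(1|y)=tQ(y)/P_Y(y)$ with binary output has posteriors $Q$ and $Q_t:=(P_Y-tQ)/(1-t)$, with probabilities $t$ and $1-t$. By data processing and $\log u\le u-1$,
$$F_\lambda(Q_t)\le D(Q_t\|P_Y)\le\sum_y\frac{(Q_t(y)-P_Y(y))^2}{P_Y(y)}=O(t^2).$$
Thus $0\le tF_\lambda(Q)+O(t^2)$. Divide by $t$ and let $t\to0$. ∎

## III. Channels for Which the Lower Bound Is Tight

Write
$$\ell_y:=-\log P_Y(y),\qquad D_y:=D(P_{X|Y=y}\|P_X).$$
Their averages under $P_Y$ are $H(Y)$ and $I(X;Y)$, respectively. At the point mass $\delta_y$ we have $F_\lambda(\delta_y)=D_y-\lambda\ell_y$. We compare three statements:

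**(i)** $g_\varepsilon=\varepsilon H(Y)/I(X;Y)$ for $0\le\varepsilon\le I(X;Y)$.

**(ii)** $g_0'=\ell_y/D_y$ for every $y$.

**(iii)** $\ell_y/D_y=H(Y)/I(X;Y)$ for every $y$.

Since $g_{I(X;Y)}=H(Y)$, statement (i) says precisely that $g_0=0$ and that $g_\varepsilon$ is linear on $[0,I(X;Y)]$. By (2) and Lemma 1, it is equivalent to $F_\kappa\ge0$.

### A. Arbitrary Finite Alphabets

The following theorem contains [1, Theorem 3].

**Theorem 1.** *We have* (i) ⇒ (ii) ⇒ (iii). *If $g_0=0$, then also* (ii) ⇒ (i).

*Proof.* Under (i), the numbers $F_\kappa(\delta_y)=D_y-\kappa\ell_y$ are nonnegative. Their average is $I(X;Y)-\kappa H(Y)=0$, so all of them vanish. Since $g_0'=1/\kappa$, this gives (ii).

Under (ii), the ratios $\ell_y/D_y$ have a common value $c$, which is finite because some $D_y$ is positive. Averaging $\ell_y=cD_y$ gives $c=1/\kappa$, which is (iii).

Finally, assume (ii) and $g_0=0$, so that $g_0'=1/\kappa$. Filters with $I(X;Z)=0$ have $I(Y;Z)=0$. For all others, (1) gives $I(Y;Z)/I(X;Z)\le 1/\kappa$. Hence (2) holds. ∎

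### B. Binary Observable Data

Now let $Y\in\{0,1\}$ and $p:=P_Y(1)$. Set
$$P_0:=P_{X|Y=0},\qquad P_1:=P_{X|Y=1},\qquad P_q:=(1-q)P_0+qP_1.$$
Identifying $Q$ with $q=Q(1)$, we have
$$F_\lambda(q)=D(P_q\|P_p)-\lambda\, d(q\|p),$$
where $d$ is the binary relative entropy.

The channel $P_{X|Y}$ is *BISO* if its outputs can be labeled by a symmetric set of integers so that $P_1(x)=P_0(-x)$. It is *of erasure type* if each output $x$ satisfies $P_0(x)P_1(x)=0$ or $P_0(x)=P_1(x)$. In that case, let $\delta$ be the total probability of the outputs with $P_0(x)=P_1(x)$. Then $D(P_q\|P_p)=(1-\delta)d(q\|p)$ for all $q$. Thus $\kappa=1-\delta$ and $F_\kappa\equiv0$, and (i) holds for every $p$.

For all other channels, the two endpoint values control the sign of $F_\lambda$.

**Lemma 2.** *Suppose that $P_{X|Y}$ is not of erasure type. If $F_\lambda(0)\ge0$ and $F_\lambda(1)\ge0$, then $F_\lambda(q)>0$ for all $q\in(0,1)$ other than $p$.*

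*Proof.* The function $F=F_\lambda$ is continuous on $[0,1]$ and smooth on $(0,1)$. Both divergences attain their minimum value zero at $p$, so $F(p)=F'(p)=0$. Moreover,
$$F''(q)=\sum_x\frac{(P_1(x)-P_0(x))^2}{P_q(x)}-\frac{\lambda}{q(1-q)}.$$
The identity $q(1-q)(P_1-P_0)^2=P_qP_{1-q}-P_0P_1$, valid at each $x$, turns this into
$$q(1-q)F''(q)=1-\lambda-\sum_x\frac{P_0(x)P_1(x)}{P_q(x)}.\tag{3}$$
Each summand is a nonnegative constant divided by a positive affine function of $q$, so it is convex. At least one is strictly convex, because the channel is not of erasure type. Hence the right side of (3) is strictly concave.

Suppose that $F(q)\le0$ for some $q\in(p,1)$; the case $q<p$ follows by exchanging the two inputs. The mean value theorem on $[0,p]$, $[p,q]$ and $[q,1]$ gives points $a<p<b<c$ with
$$F'(a)\le0,\qquad F'(p)=0,\qquad F'(b)\le0,\qquad F'(c)\ge0.$$
Applying it to $F'$ on $[a,p]$, $[p,b]$ and $[b,c]$ gives $s_1<s_2<s_3$ with
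$$F''(s_1)\ge0,\qquad F''(s_2)\le0,\qquad F''(s_3)\ge0.$$
But a strictly concave function that is nonnegative at $s_1$ and $s_3$ is positive at $s_2$. This contradicts (3). ∎

The next theorem contains [1, Theorem 4 and Corollary 6].

**Theorem 2.** *If $Y$ is binary, then* (i), (ii) *and* (iii) *are equivalent. If in addition $P_{X|Y}$ is BISO, they hold if and only if $Y$ is uniform or $P_{X|Y}$ is of erasure type.*

*Proof.* Channels of erasure type satisfy (i), and hence all three statements, so we exclude them. Let $F=F_\kappa$.

Statement (iii) says that $F(0)=F(1)=0$. Lemma 2 then gives $F\ge0$, which is (i). With Theorem 1, this proves the equivalence.

Now let the channel be BISO. If $p=1/2$, symmetry gives $\ell_0=\ell_1=H(Y)$ and $D_0=D_1=I(X;Y)$, so (iii) holds.

Conversely, assume (iii). Substituting $x\mapsto-x$ in (3) shows that $F''(q)=F''(1-q)$. Thus $F(q)-F(1-q)$ is affine. It vanishes at both endpoints, so it vanishes identically, and $F(1-p)=F(p)=0$. By Lemma 2, the only zero of $F$ in $(0,1)$ is $p$. Hence $p=1/2$. ∎

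In particular, for a BISO channel with uniform input, random erasure is an optimal filter and
$$g_\varepsilon(X;Y)=\frac{\min\{\varepsilon,I(X;Y)\}}{I(X;Y)}\,\log2,\qquad\varepsilon\ge0.$$

*Remark 1.* Appendix B of [1] concludes that (iii) forces $p=1/2$ for every BISO channel. Channels of erasure type must be excepted; they are lost there when all transition probabilities are assumed positive. The statement of [1, Theorem 4] is unaffected. Linearity for erasure channels is also noted in [10].

The same lemmas show that the general lower bound on $g_0'$ in [1, Lemma 9] is exact for binary $Y$.

**Corollary 1.** *If $Y$ is binary, then $g_0=0$ and $g_0'=\max_y\ell_y/D_y$.*

*Proof.* For channels of erasure type this follows from (i) and (ii). Otherwise let $\lambda:=\min_yD_y/\ell_y$, which is positive because $P_0\ne P_1$. Lemmas 2 and 1 give $I(X;Z)\ge\lambda I(Y;Z)$ for every filter, so $g_\varepsilon\le\varepsilon/\lambda$.

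For $\mu>\lambda$, the function $F_\mu$ is negative at an endpoint. Lemma 1 then provides a filter with $I(X;Z)<\mu I(Y;Z)$, and the preceding inequality forces $I(X;Z)>0$. By (1), $g_\varepsilon\ge\varepsilon/\mu$ for small $\varepsilon$. Let $\mu\downarrow\lambda$. ∎

*Example 1.* For larger alphabets, (iii) need not imply (i). Let $Y=(Y_1,Y_2)$ consist of two independent fair bits. Let $X$ consist of $Y_1$ and a copy of $Y_2$ that is erased with probability $1/2$. Then $D_y/\ell_y=3/4=\kappa$ for all $y$. However, $Z=Y_2$ has $I(X;Z)/I(Y;Z)=1/2$, which violates (2).

## IV. Quantized Filters for Continuous Random Variables

In this section $X$ and $Y$ are real-valued, and $N$ is a standard Gaussian variable independent of $(X,Y)$. For $\gamma\ge0$ and a positive integer $M$, let
$$Z_\gamma:=Y+\gamma N,\qquad Z_\gamma^M:=2^{-M}\lfloor2^MZ_\gamma\rfloor.$$
Following [1], we restrict the filters to these two families and define
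$$g_\varepsilon:=\sup_{\gamma:\,I(X;Z_\gamma)\le\varepsilon}I(Y;Z_\gamma),\qquad g_{\varepsilon,M}:=\sup_{\gamma:\,I(X;Z^M_\gamma)\le\varepsilon}I(Y;Z^M_\gamma).$$

The next result is [1, Theorem 5], without its assumptions on densities, tails and entropies. We use the lower semicontinuity of mutual information [13]: if $(U_n,V_n)\to(U,V)$ in distribution on $\mathbb R^2$, then $I(U;V)\le\liminf I(U_n;V_n)$.

**Theorem 3.** *If $\mathbb E[Y^2]<\infty$ and $\varepsilon>0$, then $g_{\varepsilon,M}\to g_\varepsilon$ in $[0,\infty]$ as $M\to\infty$.*

*Proof.* Put $J(\gamma):=I(Y;Z_\gamma)$. For $\gamma>0$, with $h$ denoting differential entropy,
$$J(\gamma)=h(Z_\gamma)-\tfrac12\log(2\pi e\gamma^2)\le\tfrac12\log\big(1+\operatorname{var}(Y)/\gamma^2\big).\tag{4}$$
Since $I(X;Z_\gamma)\le J(\gamma)$, all large $\gamma$ are feasible.

Adding independent noise cannot increase $J$ or decrease $h(Z_\gamma)$. Therefore
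$$0\le J(\gamma)-J(\gamma')\le\log(\gamma'/\gamma),\qquad 0<\gamma<\gamma'.$$
Also $J(\gamma)\le J(0)$ by data processing. Thus $J$ is upper semicontinuous on $[0,\infty)$.

If $\gamma_M\to\gamma<\infty$, then $Z_{\gamma_M}^M\to Z_\gamma$ pointwise. Hence, also along subsequences,
$$I(V;Z_\gamma)\le\liminf_M I(V;Z^M_{\gamma_M}),\qquad V\in\{X,Y\}.\tag{5}$$

By data processing, any $\gamma$ that is feasible for $g_\varepsilon$ is feasible for every $g_{\varepsilon,M}$. Taking $V=Y$ and $\gamma_M=\gamma$ in (5), and then the supremum over such $\gamma$, gives $g_\varepsilon\le\liminf g_{\varepsilon,M}$.

Suppose now that $\limsup g_{\varepsilon,M}>c>g_\varepsilon$. For infinitely many $M$ there is a $\gamma_M$ with
$$I(X;Z^M_{\gamma_M})\le\varepsilon,\qquad J(\gamma_M)\ge I(Y;Z^M_{\gamma_M})>c.$$
Since $c>0$, these $\gamma_M$ are bounded by (4), so a subsequence converges to some $\gamma$. By (5) with $V=X$, this $\gamma$ is feasible for $g_\varepsilon$. Upper semicontinuity then gives $g_\varepsilon\ge J(\gamma)\ge c$, a contradiction. ∎

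## V. Conclusions

Random erasure is optimal at every privacy level exactly when $F_\kappa$ is nonnegative. For binary $Y$, the concavity in (3) reduces this to checking the two endpoints. For BISO channels not of erasure type, a reflection then identifies the uniform input as the only linear case. In the continuous setting, semicontinuity and compactness suffice to remove the quantizer.

## Appendix: The Dependence Dilution Bound

Let $(X^n,Y^n)$ be i.i.d. copies of a pair $(X,Y)$ on finite alphabets $\mathcal X$ and $\mathcal Y$. A triple $(R,\Delta_A,\Delta_M)$ is *achievable* if, for every $\delta>0$ and all large $n$, there is a message $K=f(X^n,Y^n)$ with the following properties:

- $K$ takes at most $e^{nR}$ values;
- $I(X^n;K)\le n(\Delta_M+\delta)$;
- $K$ determines a list of size $e^{n(H(Y)-\Delta_A)}$ that misses $Y^n$ with probability less than $\delta$.

Theorem 1 of [1] asserts that every achievable triple satisfies
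$$R\ge\Delta_A,\qquad\Delta_A\le I(Y;U),\qquad\Delta_M\ge I(X;U)-I(Y;U)+\Delta_A$$
for some finite-valued $U$. We show that $U=Y$ always works, so that no single-letterization is needed.

The list is nonempty, so $\Delta_A\le H(Y)$. Conditioning on whether the list contains $Y^n$, as in Fano's inequality, gives
$$I(Y^n;K)\ge n\Delta_A-\log2-n\delta\log|\mathcal Y|.$$
Moreover, $nR\ge I(Y^n;K)$ and
$$I(X^n;K)=I(X^n,Y^n;K)-I(Y^n;K|X^n)\ge I(Y^n;K)-nH(Y|X).$$
Divide by $n$, let $n\to\infty$, and then let $\delta\to0$. This gives $R\ge\Delta_A$ and $\Delta_M\ge I(X;Y)-H(Y)+\Delta_A$, as required. ∎
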